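\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repgeneral}{Theorem~\ref{thm:general}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title{Slice disks and half-integer surgery forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kjuchukova, Miller, Ray, and Sakall{\i} proved that if a knot of signature zero is $H$-slice in $\#^m\CP^2$, then its double branched cover has a positive definite filling of half-integer surgery type and rank $2m$. We give a short homological proof, based on the fact that the branched covering map is onto on second homology. No handle decomposition is used, so the result holds for every smooth structure on $\#^m\CP^2$. This answers a question of Brod.
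\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A classical way to show that a knot $K\subseteq S^3$ is not slice is to show that its double branched cover $\Sigma_2(K)$ bounds no rational homology ball. Cochran--Lickorish~\cite{CL86} adapted this method to unknotting numbers, replacing the ball by a definite $4$-manifold. Owens~\cite{Owe08,Owe10} sharpened their obstruction by showing that the intersection form has \emph{half-integer surgery type}, i.e.\ is represented by a block matrix $\left[\begin{smallmatrix}2I&I\\ I&A\end{smallmatrix}\right]$.

For a closed $4$-manifold $M$, put $M^\times:=M\sm\mathring B^4$. We call $K\subseteq S^3=\partial M^\times$ \emph{$H$-slice} in $M$ if it is the boundary of a smooth, properly embedded disk $D\subseteq M^\times$ with $[D]=0$ in $H_2(M^\times,\partial M^\times)$. The following theorem of Kjuchukova, Miller, Ray, and Sakall{\i} underlies their lower bounds on the $\CP^2$-slicing number.

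\begin{theorem}[{\cite[Theorem~1.1]{KMRS24}}]\label{thm:main}
If a knot $K$ with $\sigma(K)=0$ is $H$-slice in $\#^m\CP^2$, where $m\geq0$, then there is a compact, smooth, oriented $4$-manifold $X$ such that $\partial X=\Sigma_2(K)$, $b_2(X)=2m$, and the intersection form $Q_X$ is positive definite and of half-integer surgery type.
\end{theorem}

The purpose of this note is to give a simpler proof. It yields the following stronger statement with no extra work.

\begin{theorem}\label{thm:general}
Let $M$ be a closed, smooth $4$-manifold with $H_1(M)=0$ and intersection lattice $(\Z^m,I)$. Suppose that $K$ is $H$-slice in $M$ via a disk $D$, and let $X$ be the double cover of $M^\times$ branched along $D$. Then $b_2(X)=2m$, the form $Q_X$ is of half-integer surgery type, and $\sigma(X)=2m+\sigma(K)$.
\end{theorem}

Here is the idea. Let $\pi\colon X\to M^\times$ be the covering map, and let $e_1,\dots,e_m$ be an orthonormal basis of $H_2(M^\times)$. The preimage $u_i$ of $e_i$ satisfies $u_i\cdot x=e_i\cdot\pi_*x$ for all $x\in H_2(X)$. Since $\pi_*u_j=2e_j$, these classes give the block $2I$. For the block $I$ we need classes $v_j$ with $\pi_*v_j=e_j$, so we need $\pi_*$ to be onto. Its image contains every $2e_j$, so it suffices to check this modulo $2$, where it is immediate from the Smith exact sequence. The same sequence computes $b_2(X)$.

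\subsection{Connection with earlier work}
The proof in~\cite[Section~3]{KMRS24} starts from a theorem of Cochran--Tweedy~\cite[Theorem~5.7]{CT14}, which replaces $D$ by a ribbon disk, followed by generalized crossing changes, followed by a concordance. The cover is cut into three corresponding pieces. Handle slides, together with framing and linking computations in the branched cover of the ribbon knot, produce an odd index sublattice in the middle piece. Two results of Owens~\cite[Lemma~2.2 and Proposition~2.4]{Owe10} lead from there to $Q_X$. The rank and definiteness come from the proof of~\cite[Theorem~3.7]{CL86}, which uses the $G$-signature theorem.

We invoke none of these results, and we neither modify the disk nor compute any framing or linking number. Beyond textbook topology, the only input to Theorem~\ref{thm:general} is the classical description~\eqref{eq:KT} of $\sigma(K)$ as the signature of a $4$-manifold.

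The individual tools are known. The Smith sequence is used in the form given by Lee--Weintraub~\cite{LW95}. Classes of square $\pm2$ obtained by lifting surfaces appear in work of Owens--Strle~\cite[Theorem~2.2]{OS16} on blown-up immersed disks, and of Ince~\cite[Proposition~4.2]{Inc17} on null-homologous disks whose complements have fundamental group $\Z$. Owens--Strle also construct dual classes, as explicit surfaces built from loops through the double points. Our contribution is the observation that the surjectivity of $\pi_*$ supplies the dual classes, and a basis containing them, for an arbitrary null-homologous disk.

\subsection{Other smooth structures}
Brod~\cite[Theorem~B]{Bro26} recently derived from Theorem~\ref{thm:main} a lattice obstruction which can rule out $H$-sliceness in $\#^m\CP^2$ for all $m$ at once. She points out that the existing proof depends on the standard smooth structure, and asks whether the obstruction holds for every smooth structure~\cite[Section~1.3]{Bro26}. By Theorem~\ref{thm:general} it does (Corollary~\ref{cor:exotic}). In particular, it cannot distinguish an exotic $\#^m\CP^2$ from the standard one.

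\subsection*{Outline}
Section~\ref{sec:background} proves one lemma on signatures and one on lattices. Theorems~\ref{thm:general} and~\ref{thm:main} are proved in Section~\ref{sec:proof}, and Brod's question is treated in Section~\ref{sec:exotic}.

\subsection*{Conventions}
Manifolds and submanifolds are smooth and oriented, and covers carry the lifted orientation. Homology has integer coefficients unless stated otherwise, and $\F:=\Z/2$. The intersection form $Q_X$ is defined on $H_2(X)/\mathrm{Tors}$ and is written $x\cdot y$. The right-handed trefoil has signature $-2$.

\section{Background and elementary lemmas}\label{sec:background}

\subsection{Branched covers and signatures}\label{sec:covers}
Let $N$ be a compact, connected manifold with $H_1(N)=0$, and let $Y\subseteq N$ be a connected, properly embedded submanifold of codimension two. By the Thom isomorphism, the exact sequence of the pair $(N,N\sm Y)$ reads
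\[
H_2(N\sm Y)\longrightarrow H_2(N)\xrightarrow{\ \cdot\,[Y]\ }\Z\longrightarrow H_1(N\sm Y)\longrightarrow0.
\]
Suppose that intersection with $[Y]$ is the zero map, as happens when $Y$ is null-homologous. Then every class in $H_2(N)$ comes from $N\sm Y$. Moreover, $H_1(N\sm Y)\cong\Z$ is generated by a meridian, so $N$ has a unique double cover $\Sigma_2(N,Y)$ branched along $Y$.

For example, let $F\subseteq B^4$ be a connected Seifert surface for $K$ with its interior pushed into the ball. Then by~\cite{Vir73,KT76},
\begin{equation}\label{eq:KT}
\sigma(\Sigma_2(B^4,F))=\sigma(K).
\end{equation}
The next formula is also classical (cf.~\cite{Vir73,CL86}). We include the standard cobordism argument, to make clear that the $G$-signature theorem is not needed.

\begin{lemma}\label{lem:signature}
Let $M$ be a closed, connected $4$-manifold with $H_1(M)=0$, and let $K$ be $H$-slice in $M$ via $D$. Then $\sigma(\Sigma_2(M^\times,D))=2\sigma(M)+\sigma(K)$.
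\end{lemma}

\begin{proof}
Form the closed pair $(M,S):=(M^\times,D)\cup-(B^4,F)$. By Novikov additivity and~\eqref{eq:KT}, it suffices to show that $\sigma(\Sigma_2(M,S))=2\sigma(M)$.

The isomorphism $H_2(M)\cong H_2(M^\times,\partial M^\times)$ sends $[S]$ to $[D]=0$. Like any closed, connected, null-homologous submanifold of codimension two, $S$ bounds a compact, connected, oriented Seifert hypersurface $Y\subseteq M$~\cite[Chapter~VIII]{Kir89}. Push the interior of $Y\times\{1\}$ into the interior of $M\times[0,1]$. The result misses $M\times\{0\}$, which carries $H_2(M\times[0,1])$, so we may take the double cover branched along it. Over $M\times\{1\}$ this cover is $\Sigma_2(M,S)$. Over $M\times\{0\}$ it is unbranched, and hence trivial since $H_1(M)=0$. Thus $\Sigma_2(M,S)$ is oriented cobordant to $M\sqcup M$, and so has signature $2\sigma(M)$.
\end{proof}

\subsection{Integral lattices}
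By a \emph{lattice} we mean a free abelian group of finite rank with an integer-valued symmetric bilinear form.

\begin{definition}\label{def:half}
A lattice is of \emph{half-integer surgery type} if it has a basis $u_1,\dots,u_m,v_1,\dots,v_m$ with $u_i\cdot u_j=2\delta_{ij}$ and $u_i\cdot v_j=\delta_{ij}$ for all $i,j$.
\end{definition}

Such a lattice has odd determinant, so it is automatically nondegenerate. The following criterion takes the place of the two results of Owens. Its final adjustment of a basis is in the spirit of~\cite[Lemma~2.2]{Owe10}.

\begin{lemma}\label{lem:lattice}
Let $L$ be a lattice of rank $2m$, and let $u_1,\dots,u_m\in L$ satisfy $u_i\cdot u_j=2\delta_{ij}$. If
\[
p\colon L\to\Z^m,\qquad p(x)=(u_1\cdot x,\dots,u_m\cdot x),
\]
is onto, then $L$ is of half-integer surgery type.
\end{lemma}

\begin{proof}
Let $U$ be the integer span of the $u_i$, and let $e_1,\dots,e_m$ be the standard basis of $\Z^m$. If $\sum c_iu_i\in L$ with $c_i\in\Q$, then pairing with an element of $p^{-1}(e_j)$ shows that $c_j\in\Z$. Hence $L/U$ is free of rank $m$.

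Since $p(U)=2\Z^m$, the map $p$ induces a surjection $L/U\to\F^m$. In any basis of $L/U$, its matrix is invertible over $\F$, and so reduces to the identity by swapping columns and adding one column to another. These operations are realized by changes of basis of $L/U$. So there are $v_1,\dots,v_m\in L$ which project to a basis of $L/U$ and satisfy $p(v_j)-e_j\in2\Z^m=p(U)$. Subtracting an element of $U$ from each $v_j$, we arrange that $p(v_j)=e_j$. Then $u_1,\dots,u_m,v_1,\dots,v_m$ is the required basis.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:proof}

We begin with the general statement, repeated here for convenience.

\begin{repgeneral}
Let $M$ be a closed, smooth $4$-manifold with $H_1(M)=0$ and intersection lattice $(\Z^m,I)$. Suppose that $K$ is $H$-slice in $M$ via a disk $D$, and let $X$ be the double cover of $M^\times$ branched along $D$. Then $b_2(X)=2m$, the form $Q_X$ is of half-integer surgery type, and $\sigma(X)=2m+\sigma(K)$.
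\end{repgeneral}

\begin{proof}
As usual, $M$ is understood to be connected. The signature of $X$ is given by Lemma~\ref{lem:signature}. Write $V:=M^\times$ and $L:=H_2(X)/\mathrm{Tors}$, and let $\pi\colon X\to V$ be the covering map. By Poincar\'e duality, the reduced homology of $V$ is concentrated in degree two, where it is free with an orthonormal basis $e_1,\dots,e_m$. In particular, $\pi$ induces a map $\pi_*\colon L\to H_2(V)=\Z^m$.

\begin{step}\label{step:smith}
The rank of $L$ is $2m$, and $\pi_*$ is onto modulo $2$.
\end{step}

Triangulate $V$ with $D$ as a full subcomplex, and lift the triangulation to $X$. A simplex of $D$ has one lift, and any other simplex $s$ has two lifts $s'$ and $s''$. So $\pi$ is onto on chains with coefficients in $\F$, and the sums $s'+s''$ form a basis of the kernel. Faces lying over $D$ cancel in $\partial(s'+s'')$, so $s\mapsto s'+s''$ defines a short exact sequence of chain complexes
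\[
0\longrightarrow C_*(V,D;\F)\longrightarrow C_*(X;\F)\xrightarrow{\ \pi\ }C_*(V;\F)\longrightarrow0.
\]
This is the Smith sequence. As $D$ is contractible, $H_k(V,D;\F)\cong\widetilde H_k(V;\F)$ is $\F^m$ for $k=2$ and zero otherwise. The long exact sequence therefore gives $H_1(X;\F)=H_3(X;\F)=0$ and an exact sequence
\begin{equation}\label{eq:smith}
0\longrightarrow\F^m\longrightarrow H_2(X;\F)\xrightarrow{\ \pi_*\ }H_2(V;\F)\longrightarrow0.
\end{equation}
By the universal coefficient theorem, $H_1(X)$ and $H_2(X)$ have no $2$-torsion, and $H_2(X;\F)=L/2L$. Both assertions now follow from~\eqref{eq:smith}.

\begin{step}
The lattice $L$ satisfies the hypotheses of Lemma~\ref{lem:lattice}.
\end{step}

By Section~\ref{sec:covers}, we can represent $e_i$ by a closed surface $S_i$ in the interior of $V\sm D$. Let $u_i:=[\pi^{-1}(S_i)]\in L$. Near $\pi^{-1}(S_i)$, the map $\pi$ is an orientation preserving, unbranched double cover. Hence
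\begin{equation}\label{eq:projection}
\pi_*u_i=2e_i\qquad\text{and}\qquad u_i\cdot x=e_i\cdot\pi_*x\quad\text{for all }x\in L.
\end{equation}
Indeed, if $x$ is represented by a map $f$ of a closed surface which is transverse to $\pi^{-1}(S_i)$, then both sides of the second equation count the points of $(\pi\circ f)^{-1}(S_i)$, with the same signs.

By~\eqref{eq:projection}, we have $u_i\cdot u_j=2\delta_{ij}$, and the map $p$ of Lemma~\ref{lem:lattice} is $\pi_*$. This map is onto modulo $2$ by Step~\ref{step:smith}, and its image contains every $2e_i$, so it is onto. Lemma~\ref{lem:lattice} now shows that $L$ is of half-integer surgery type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with $M=\#^m\CP^2$. The manifold $X$ is compact, smooth, and oriented, with boundary $\Sigma_2(K)$, and $Q_X$ is of half-integer surgery type. Since $\sigma(K)=0$, we have $\sigma(X)=2m=b_2(X)$, so $Q_X$ is positive definite.
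\end{proof}

\section{Other smooth structures}\label{sec:exotic}

For the standard $\#^m\CP^2$, the following is~\cite[Theorem~B]{Bro26}. Once Theorem~\ref{thm:general} is available, the lattice argument of~\cite{Owe10,KMRS24,Bro26} applies unchanged.

\begin{corollary}\label{cor:exotic}
Let $M$ be as in Theorem~\ref{thm:general}, for instance any smooth manifold which is orientation preserving homeomorphic to $\#^m\CP^2$. Suppose that $K$ is $H$-slice in $M$ and $\sigma(K)=0$. If $W$ is a compact, positive definite $4$-manifold with $\partial W=-\Sigma_2(K)$ and $b_2(W)=r$, then $Q_W$ embeds in $(\Z^m,2I)\oplus(\Z^r,I)$.
\end{corollary}

\begin{proof}
The manifold $X$ of Theorem~\ref{thm:general} is positive definite, and $Q_X$ has a basis $u_i,v_i$ as in Definition~\ref{def:half}. Since $\Sigma_2(K)$ is a rational homology sphere, $X\cup W$ is closed and positive definite with $b_2=2m+r$. By Donaldson's theorem~\cite{Don87}, the intersection lattice of any closed, smooth, positive definite $4$-manifold is standard, so $Q_X\oplus Q_W$ embeds in $(\Z^{2m+r},I)$.

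Each $u_i$ then has exactly two nonzero coordinates, both $\pm1$. For $i\neq j$, orthogonality forces the supports of $u_i$ and $u_j$ to be equal or disjoint. Equal supports would give $u_i\equiv u_j\pmod 2$, contradicting $(u_i-u_j)\cdot v_i=1$. So the supports are disjoint, and the orthogonal complement of $u_1,\dots,u_m$ is isomorphic to $(\Z^m,2I)\oplus(\Z^r,I)$. This complement contains the image of $Q_W$.
\end{proof}

\end{document}
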